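\documentclass[11pt]{amsart}
\usepackage[a4paper,centering,left=3.2cm,right=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem*{assumption}{Assumption}
\numberwithin{equation}{section}

\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Aff}{\mathbb{A}}

\begin{document}
\title[A short proof of Jordan's theorem over arbitrary fields]{A short CFSG-free proof of the explicit Jordan's theorem over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

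\begin{abstract}
We give a short proof of the Larsen--Pink theorem on finite subgroups of $\GL_{n}(K)$, in the explicit form due to Bajpai and Dona and with a smaller bound. The proof is CFSG-free and treats all root systems and all characteristics alike. The polynomial method yields an invariant function of low degree, and Steinberg's tensor product theorem extracts a Frobenius map from its translates.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{se:intro}

A finite group of complex matrices is never far from being abelian, as Jordan showed in 1878~\cite{Jor78}.

\begin{theorem}[Jordan's theorem]\label{th:jordan}
For each $n$ there is a number $J(n)$ such that every finite subgroup of $\GL_{n}(\mathbb{C})$ has an abelian normal subgroup of index at most $J(n)$.
\end{theorem}

This theorem has short proofs with explicit constants: M\"uller's version of an argument of Frobenius gives $J(n)=25^{n^{2}}$~\cite{Mul26}. The optimal value, which is $(n+1)!$ for $n\geq 71$, was found by Collins~\cite{Col07} using the Classification of Finite Simple Groups (CFSG). See~\cite{Bre23} for the history.

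In characteristic $p$ one must also allow for $p$-groups and for groups such as $\mathrm{SL}_{n}(\mathbb{F}_{q})$. The statement that we prove is the following.

\begin{theorem}\label{th:main}
Let $K$ be a field and $\Gamma\leq\GL_{n}(\overline{K})$ a finite group. Then $\Gamma$ has normal subgroups $\Gamma_{3}\leq\Gamma_{2}\leq\Gamma_{1}$ with the following properties.
\begin{enumerate}[(a)]
\item\label{m:a} The index of $\Gamma_{1}$ in $\Gamma$ is at most $J'(n):=n^{n^{19n^{2}}}$.
\item\label{m:b} If $\mathrm{char}(K)=p>0$, then $\Gamma_{1}/\Gamma_{2}$ is a (possibly empty) direct product of finite simple groups of Lie type of characteristic $p$. Otherwise it is trivial.
\item\label{m:c} The group $\Gamma_{2}/\Gamma_{3}$ is abelian, and $\mathrm{char}(K)$ does not divide its order.
\item\label{m:d} If $\mathrm{char}(K)=p>0$, then $\Gamma_{3}$ is a $p$-group. Otherwise it is trivial.
\end{enumerate}
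\end{theorem}

Weisfeiler~\cite{Wei84} and Collins~\cite{Col08} derived results of this kind, with much smaller bounds, from CFSG. Larsen and Pink~\cite{LP11} gave a CFSG-free proof with an unspecified $J'(n)$. Bajpai and Dona~\cite[Thm.~1.2]{BD24}, building on their work with Helfgott~\cite{BDH24}, made that proof effective and obtained $J'(n)=n^{n^{2^{23}n^{10}}}$. Theorem~\ref{th:main} contains their result. With one further CFSG-free reference, our bound drops to $n^{28n^{10}}$ (Remark~\ref{re:single}).

As in~\cite{LP11,BD24}, the main task is to show that a sufficiently general finite subgroup $\Gamma$ of an almost simple adjoint group $G$ is a group of Lie type. Those papers prove dimensional estimates, count toric subgroups to find a regular unipotent element, build a finite field from minimal unipotent elements, and then show that suitable traces lie in that field, first for rank one and the Suzuki and small Ree groups and then in general. We need none of these steps. Besides the structure theory of algebraic groups, we quote only B\'ezout's theorem, Steinberg's tensor product theorem, and the simplicity of the finite groups of Lie type.

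Several ingredients are borrowed. The final descent is that of~\cite{LP11} and~\cite[\S 7]{BD24}, with component counts in place of degrees. The combination of an auxiliary polynomial, a stabilizer and B\'ezout's theorem comes from the zero and interpolation estimates of transcendence theory~\cite{MW81,Mas83,Phi86}. Lemma~\ref{le:interp} is an interpolation bound of a known kind (compare~\cite{CP99}), and its proof uses the Frobenius map in the manner of Musta\c{t}\u{a} and Schwede~\cite{MS14}. What we believe to be new is the argument of Section~\ref{se:find}.

\subsection{Outline of the strategy}

Sections~\ref{se:var}--\ref{se:almsim} contain preliminaries on varieties, linear algebraic groups and almost simple groups. We measure a representation by the size of its weights, which we call its \emph{height}. For us, ``sufficiently general'' means that no nonzero matrix coefficient of small height vanishes on $\Gamma$.

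Section~\ref{se:find} is guided by the example $\Gamma=G(\mathbb{F}_{q})\leq\GL(V)$. The entries of the Lang map $x\mapsto x^{-1}x^{(q)}$ are left $\Gamma$-invariant functions of degree about $q\approx|\Gamma|^{1/\dim(G)}$. Under right translation they transform like $V^{*}\otimes V^{(q)}$. This representation has bounded dimension and large height, and it agrees on $\Gamma$ with $V^{*}\otimes V$, which has bounded height.

We recover this picture for any sufficiently general $\Gamma$. Counting monomials and averaging gives a nonconstant invariant of degree $O(|\Gamma|^{1/\dim(G)})$ (Proposition~\ref{pr:inv}). Let $W$ be the span of its right translates. A nonzero element of $W$ vanishes to the same order at all points of $\Gamma$, so by B\'ezout this order is bounded. Thus $W$ embeds in a bounded space of jets at the identity, and inherits from it a second action of $G$, of bounded height, that agrees with the first on $\Gamma$ (Proposition~\ref{pr:two}). Since the first action has bounded dimension and large height, it involves a large Frobenius twist. Comparing the two actions gives a Steinberg endomorphism $F$ such that $\Gamma$ has bounded index in $G^{F}$ (Proposition~\ref{pr:frob}).

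Section~\ref{se:final} deduces Theorem~\ref{th:main}.

\section{Varieties}\label{se:var}

Until the proof of Theorem~\ref{th:main} we work over $k=\overline{\mathbb{F}_{p}}$, and we identify varieties with their sets of $k$-points. A set is \emph{cut out} by some functions if it is the set of their common zeros. The order of vanishing of $f$ at a smooth point $z$ is written $\ord_{z}(f)$.

\subsection{Degrees}

We use three standard forms of B\'ezout's theorem.

\begin{proposition}\label{pr:bezout}
Let $D\geq 1$, and let $Z\subseteq\Aff^{d}$ be cut out by polynomials $f_{1},\ldots,f_{s}$ of degree $\leq D$.
\begin{enumerate}[(a)]
\item $Z$ has at most $D^{d}$ irreducible components.
\item If $s=d$ and $Z$ is finite, then $\sum_{z\in Z}\ord_{z}(f_{1})\leq D^{d}$.
\item If the closure $X$ of the image of $(f_{1},\ldots,f_{s}):\Aff^{d}\to\Aff^{s}$ has dimension $d$, then $[k(\Aff^{d}):k(X)]\leq D^{d}$, and $X$ is cut out by polynomials of degree $\leq D^{d}$.
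\end{enumerate}
\end{proposition}

\begin{proof}
For (a) see~\cite[Prop.~2.3]{HS80}. In (b), the intersection multiplicities add up to at most $D^{d}$, and the one at $z$ is at least $\prod_{i}\ord_{z}(f_{i})$~\cite[\S\S 12.3--12.4]{Ful84}. In (c), the preimage of a general affine subspace of codimension $d$ is a finite scheme of length $\deg(X)[k(\Aff^{d}):k(X)]$. It is defined by $d$ equations of degree $\leq D$, so its length is at most $D^{d}$. Finally, $X$ is cut out by polynomials of degree $\leq\deg(X)$~\cite[Prop.~3]{Hei83}.
\end{proof}

\subsection{Interpolation}

\begin{lemma}\label{le:interp}
Let $D$ be a positive integer, and let $Y\subseteq\Aff^{m}$ be a nonempty finite set cut out by polynomials of degree $\leq D$. Then some polynomial of degree $\leq mD$ is nonzero at exactly one point of $Y$.
\end{lemma}

\begin{proof}
Let $I\subseteq k[x_{1},\ldots,x_{m}]$ be the ideal generated by the given polynomials. For $y\in Y$, choose a polynomial $u_{y}$ equal to $1$ at $y$ and to $0$ on the rest of $Y$. By the Nullstellensatz, after replacing the $u_{y}$ with powers we have $u_{y}u_{z}\in I$ for $y\neq z$. Fix a power $Q$ of $p$ larger than every $\deg(u_{y})$, and put
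\[
\mathfrak{q}_{y}=\bigl((x_{1}-y_{1})^{Q},\ldots,(x_{m}-y_{m})^{Q}\bigr).
\]
Then $u_{y}$ is a unit modulo $\mathfrak{q}_{y}$, and $I^{mQ}\subseteq\mathfrak{q}_{y}$.

Let $\nu\geq 0$ be the largest integer such that $I^{\nu}\not\subseteq\mathfrak{q}_{y}$ for some $y\in Y$, so that $\nu<mQ$. Fix such a $y$, and a product $h\notin\mathfrak{q}_{y}$ of $\nu$ of the given generators. Then $hu_{y}\notin\mathfrak{q}_{y}$. For $z\in Y\setminus\{y\}$ we have $hu_{y}u_{z}\in I^{\nu+1}\subseteq\mathfrak{q}_{z}$, and hence $hu_{y}\in\mathfrak{q}_{z}$. Sorting monomials by their exponents modulo $Q$, write
\[
hu_{y}=\sum_{b\in\{0,\ldots,Q-1\}^{m}}x^{b}\,\delta_{b}^{Q}.
\]
As $\deg(hu_{y})<mQD+Q$, each polynomial $\delta_{b}$ has degree $\leq mD$. Modulo any $\mathfrak{q}_{z}$, the $x^{b}$ form a basis and $\delta_{b}^{Q}\equiv\delta_{b}(z)^{Q}$. Therefore all the $\delta_{b}$ vanish on $Y\setminus\{y\}$, and one of them does not vanish at $y$.
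\end{proof}

\section{Linear algebraic groups}\label{se:linalg}

In this section $G$ is a connected semisimple group of dimension $d>0$, with Lie algebra $\mathfrak{g}$. Representations are rational and finite-dimensional. For the basic theory we refer to~\cite{Hum75,MT11}.

\subsection{Heights}

The \emph{height} of a representation $\rho:G\to\GL(V)$ is
\[
\hgt(\rho)=\hgt(V):=\max\{\langle\mu,\alpha^{\vee}\rangle:\mu\text{ a weight of }V,\ \alpha\text{ a root of }G\}.
\]
It is the largest height of a composition factor, it is unchanged by duality, and it is subadditive under tensor products. We have $\hgt(\mathfrak{g})\leq 3$.

Let $k[G]_{t}$ be the set of matrix coefficients $x\mapsto\ell(\rho(x)v)$, with $v\in V$ and $\ell\in V^{*}$, of all representations of height $\leq t$. This is a vector space, stable under left and right translation and respected by isomorphisms of algebraic groups. A polynomial of degree $\leq s$ in elements of $k[G]_{t}$ lies in $k[G]_{st}$.

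\begin{lemma}\label{le:bezout}
Let $t\geq 1$.
\begin{enumerate}[(a)]
\item\label{b:comp} A subgroup of $G$ cut out by elements of $k[G]_{t}$ has at most $(dt)^{d}$ components.
\item\label{b:mult} If $f_{1},\ldots,f_{d}\in k[G]_{t}$ cut out a finite set $Z$, then $\sum_{z\in Z}\ord_{z}(f_{1})\leq(dt)^{d}$.
\item\label{b:image} If $\tau:G\to\GL(V)$ has finite kernel and height $\leq t$, then $\tau(G)$ is cut out in $\End(V)$ by polynomials of degree $\leq(dt)^{d}$, and $[k(G):\tau^{*}k(\tau(G))]\leq(dt)^{d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The root subgroups $x_{\alpha}(k)$ generate $G$. So, given a proper irreducible closed $X\subset G$, some $\overline{Xx_{\alpha}(k)}$ has dimension $\dim(X)+1$. Hence there is a dominant map
\[
w:\Aff^{d}\to G,\qquad w(s_{1},\ldots,s_{d})=x_{\alpha_{1}}(s_{1})\cdots x_{\alpha_{d}}(s_{d}).
\]
In any representation $x_{\alpha}(s)$ acts as $\sum_{j}s^{j}X_{j}$, where $X_{j}$ shifts weights by $j\alpha$. If the height is $\leq t$, then $X_{j}=0$ for $j>t$, because $\langle j\alpha,\alpha^{\vee}\rangle=2j$. Thus $\deg(f\circ w)\leq dt$ for every $f\in k[G]_{t}$.

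The fibres of $w$ are finite and nonempty over a dense open set $\Omega\subseteq G$, and every finite subset of $G$ has a translate inside $\Omega$. After translating, we may assume in~\eqref{b:comp} that each of the (pairwise disjoint) components meets $\Omega$, and in~\eqref{b:mult} that $Z\subseteq\Omega$. Now pull back by $w$, which does not decrease orders of vanishing, and apply Proposition~\ref{pr:bezout}. For~\eqref{b:image}, apply the same proposition to $\tau\circ w$, noting that $\tau(G)\leq\mathrm{SL}(V)$ is closed in $\End(V)$.
\end{proof}

\subsection{Envelopes and density}

The next lemma is a form of the classical stabilizer argument; compare~\cite[Lem.~3.3]{BD24}.

\begin{lemma}\label{le:env}
Let $\Gamma$ be a subgroup of a monoid $X$. Let $E$ be a space of functions $X\to k$ stable under left and right translation by $X$, and let $E_{0}$ consist of its elements that vanish on $\Gamma$. Then the set $Y$ cut out by $E_{0}$ is closed under multiplication.
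\end{lemma}

\begin{proof}
Let $f\in E_{0}$ and $y,z\in Y$. For $\gamma\in\Gamma$ the function $x\mapsto f(\gamma x)$ lies in $E_{0}$, so $f(\gamma z)=0$. Hence $x\mapsto f(xz)$ lies in $E_{0}$, so $f(yz)=0$.
\end{proof}

Recall that a closed submonoid of an algebraic group is a subgroup. Given $\Gamma\leq G$, the elements of $k[G]_{t}$ that vanish on $\Gamma$ therefore cut out a closed subgroup, which we call the \emph{$t$-envelope} of $\Gamma$. We say that $\Gamma$ is \emph{$t$-dense} if its $t$-envelope is $G$, that is, if no nonzero element of $k[G]_{t}$ vanishes on $\Gamma$. The stabilizer of a subspace is cut out by matrix coefficients, so for $t$-dense $\Gamma$ we have:
\begin{equation}\label{eq:stable}
\text{if $\hgt(V)\leq t$, then every $\Gamma$-stable subspace of $V$ is $G$-stable.}
\end{equation}

\section{Almost simple groups}\label{se:almsim}

In this section $G$ is a connected almost simple adjoint group, of dimension $d\geq 3$. It is simple as an abstract group~\cite[\S 29.5]{Hum75}, so its nontrivial representations are injective on points and have height $\geq 1$.

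\subsection{Overgroups of dense subgroups}

\begin{lemma}\label{le:finite}
If $\Gamma\leq G$ is $6(3d)^{d}$-dense, then every proper closed subgroup of $G$ containing $\Gamma$ is finite.
\end{lemma}

\begin{proof}
Put $t=3(3d)^{d}$. We claim that every subgroup $P\neq\{e\}$ of $G$ normalized by $\Gamma$ is $t$-dense. Let $\rho:G\to\GL(V)$ have height $\leq t$. The linear span $A$ of $\rho(P)$ is a subalgebra of $\End(V)$ stable under conjugation by $\Gamma$, and hence by $G$, by~\eqref{eq:stable}. The conjugates of $P$ generate $G$, so $\rho(G)\subseteq A$. Thus a matrix coefficient of $\rho$ that vanishes on $P$ vanishes on $G$, as claimed.

Now let $H\geq\Gamma$ be closed and infinite. The radical of the identity component $H^{\mathrm{o}}$ fixes a complete flag in $\mathfrak{g}$, by the Lie--Kolchin theorem, whereas $G$ does not. By the claim and~\eqref{eq:stable} this radical is trivial, so $H^{\mathrm{o}}$ is semisimple.

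The Lie algebra of $H^{\mathrm{o}}$ is a $\Gamma$-stable subspace of $\mathfrak{g}$, so it carries a representation $\eta$ of $G$ of height $\leq 3$. The restriction of $\eta$ to $H^{\mathrm{o}}$ is the adjoint representation of $H^{\mathrm{o}}$. By Lemma~\ref{le:bezout}\eqref{b:image} for the group $H^{\mathrm{o}}$, the set $\eta(H^{\mathrm{o}})$ is cut out by polynomials of degree $\leq(3d)^{d}$. Their pullbacks to $G$ lie in $k[G]_{t}$ and vanish on $H^{\mathrm{o}}$, so by the claim they are zero. Hence $\eta(G)=\eta(H^{\mathrm{o}})$. As $\eta$ is nontrivial, it is injective, and $H^{\mathrm{o}}=G$.
\end{proof}

\subsection{Frobenius twists}

Fix a split $\mathbb{F}_{p}$-structure on $G$ and on its simply connected cover, with Frobenius map $\Fr$. Composition with $\Fr^{a}$ multiplies heights by $p^{a}$, and it turns every element of $k(G)$ into a $p^{a}$-th power.

Let $L(\lambda)$ be the irreducible representation of the cover with highest weight $\lambda$. Write $\lambda=\sum_{i=0}^{a}p^{i}\lambda_{i}$, with $0\leq\langle\lambda_{i},\alpha^{\vee}\rangle<p$ for all simple roots $\alpha$. Steinberg's tensor product theorem~\cite[Thm.~1.1]{Ste63} states that
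\begin{equation}\label{eq:steinberg}
L(\lambda)\simeq\bigotimes_{i=0}^{a}L(\lambda_{i})\circ\Fr^{i}.
\end{equation}

\begin{lemma}\label{le:twist}
Let $L$ be a nontrivial irreducible representation of $G$ of dimension $\leq N$. Then $\End(L)$ has a subrepresentation $\tau\circ\Fr^{a}$, where $\tau$ is a nontrivial representation of $G$ with $\hgt(\tau)\leq dN$, and $p^{a}\geq\hgt(L)/(dN)$.
\end{lemma}

\begin{proof}
Write $L$ as in~\eqref{eq:steinberg}, with $\lambda_{a}\neq 0$. For a simple root $\alpha$, the restriction of $L(\lambda_{i})$ to the corresponding $\mathrm{SL}_{2}$ has a composition factor of highest weight $c=\langle\lambda_{i},\alpha^{\vee}\rangle$. Since $c<p$, this factor has dimension $c+1$, and so $c<N$. Every positive coroot is a sum of at most $d/2$ simple coroots, and the weights of $L(\lambda_{i})$ lie in the convex hull of the Weyl orbit of $\lambda_{i}$. Hence $\hgt(L(\lambda_{i}))\leq dN/2$, and
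\[
\hgt(L)\leq(1+p+\cdots+p^{a})\,dN/2\leq p^{a}dN.
\]
Let $\tau$ be the conjugation action on $\End(L(\lambda_{a}))$. Its weights lie in the root lattice, so it is a representation of $G$. It is nontrivial and has height $\leq dN$. Tensoring with the identity on the other factors of~\eqref{eq:steinberg} embeds $\tau\circ\Fr^{a}$ in $\End(L)$.
\end{proof}

\subsection{Steinberg endomorphisms}

A \emph{Steinberg endomorphism} of $G$ is a surjective endomorphism $F$ of the algebraic group $G$ whose group of fixed points $G^{F}$ is finite. Equivalently, some power of $F$ is a standard Frobenius map~\cite[Thm.~21.5]{MT11}. The following is classical; see~\cite[\S 24.2]{MT11}. The numerical hypothesis excludes the eight small exceptions, of which the largest is ${}^{2}F_{4}(2)$.

\begin{proposition}\label{pr:lie}
Let $F$ be a Steinberg endomorphism of $G$ with $|G^{F}|>2^{26}$. Then $[G^{F},G^{F}]$ is a non-abelian finite simple group of Lie type of characteristic $p$. Its order is divisible by $p$, and its index in $G^{F}$ is at most $\mathrm{rk}(G)+1\leq d$.
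\end{proposition}

\section{Finding a simple group of Lie type}\label{se:find}

Here we prove our counterpart of~\cite[Thm.~0.5]{LP11} and~\cite[Thm.~6.7]{BD24}. The following is in force throughout the section.

\begin{assumption}
$G$ is a connected almost simple adjoint group of dimension $d$, and $\Gamma\leq G$ is finite and $B$-dense, where $B\geq d^{7d^{3}}$.
\end{assumption}

In particular Lemma~\ref{le:finite} applies to $\Gamma$. We set
\[
q=|\Gamma|^{1/d},\qquad t=d^{5}q,\qquad M=d^{6d},\qquad N=M^{d},
\]
so that $(dt)^{d}=M|\Gamma|$. Since $d\geq 3$, we have
\begin{equation}\label{eq:num}
6M(d^{2}N)^{d}\leq d^{6d^{3}+8d+2}\leq B,\qquad dN(6dM)^{d}\leq d^{12d^{2}+3d+1}\leq B.
\end{equation}

\subsection{Finding an invariant function}

\begin{proposition}\label{pr:inv}
There is a nonzero $\varphi\in k[G]_{t}$ that vanishes on $\Gamma$ and satisfies $\varphi(\gamma x)=\varphi(x)$ for all $\gamma\in\Gamma$ and $x\in G$. Moreover, $|\Gamma|>B$.
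\end{proposition}

\begin{proof}
Regard the points of $G$ as elements of $\Mat_{d}=\Aff^{d^{2}}$ through the adjoint representation. A polynomial of degree $\leq s$ on $\Mat_{d}$ then restricts to an element of $k[G]_{3s}$.

Choose $d$ matrix entries that are algebraically independent on $G$. There are $(\lfloor q\rfloor+1)^{d}>|\Gamma|$ monomials in them with all exponents $\leq q$. So some polynomial $f$ of degree $\leq D:=d\lfloor q\rfloor$ vanishes on $\Gamma$ and has $f(g)\neq 0$ for some $g\in G$. Density forces $3D>B$. It follows that $D\geq(3d)^{d}$ and that $|\Gamma|\geq(B/3d)^{3}>B$.

Let $Y\subseteq\Mat_{d}$ be cut out by all polynomials of degree $\leq D$ that vanish on $\Gamma$. By Lemma~\ref{le:bezout}\eqref{b:image} these include equations for $G$, so $Y\subseteq G$. By Lemma~\ref{le:env}, $Y$ is a closed subgroup. It contains $\Gamma$ but not $g$, so it is finite by Lemma~\ref{le:finite}. Lemma~\ref{le:interp} now gives a polynomial $\delta$ of degree $\leq d^{2}D$ that is nonzero at exactly one point of $Y$. Translating by an element of $Y$, we may assume that this point is $e$. Put
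\[
\varphi(x)=\sum_{\gamma\in\Gamma}f(\gamma x)\,\delta(\gamma xg^{-1}).
\]
This function is left $\Gamma$-invariant, it vanishes on $\Gamma$, and $\varphi(g)=f(g)\delta(e)\neq 0$. It lies in $k[G]_{t}$ because $3(d^{2}+1)D\leq d^{5}q$.
\end{proof}

\subsection{Finding two representations that agree on $\Gamma$}

\begin{proposition}\label{pr:two}
There are representations $\rho,\rho':G\to\GL(W)$ on the same space $W$ such that
\[
\rho|_{\Gamma}=\rho'|_{\Gamma},\qquad\dim(W)\leq N,\qquad B<\hgt(\rho)\leq t,\qquad\hgt(\rho')\leq 3M.
\]
\end{proposition}

\begin{proof}
Let $W\subseteq k[G]_{t}$ be the span of the right translates of $\varphi$, with the action $(\rho(g)\psi)(x)=\psi(xg)$. All elements of $W$ are left $\Gamma$-invariant. If $\varphi(x)=\ell(xv)$ for a representation $V$ of height $\leq t$, then $W$ is a quotient of the subrepresentation generated by $v$, so $\hgt(\rho)\leq t$. On the other hand, $\varphi(x)=(\rho(x)\varphi)(e)$ is a nonzero matrix coefficient of $\rho$ that vanishes on $\Gamma$, so $\hgt(\rho)>B$.

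We claim that $\ord_{e}(\psi)\leq M$ for every nonzero $\psi\in W$. Because of $\varphi$, the $t$-envelope of $\Gamma$ is proper, and hence finite by Lemma~\ref{le:finite}. Thus, given finitely many irreducible subvarieties of $G$ of positive dimension, some element of $k[G]_{t}$ vanishes on $\Gamma$ without vanishing identically on any of them. Lowering the dimension one step at a time, we find $f_{2},\ldots,f_{d}\in k[G]_{t}$ vanishing on $\Gamma$ such that $\psi,f_{2},\ldots,f_{d}$ cut out a finite set. By invariance, $\psi$ has the same order at every point of $\Gamma$. Lemma~\ref{le:bezout}\eqref{b:mult} then gives
\[
|\Gamma|\ord_{e}(\psi)\leq(dt)^{d}=M|\Gamma|,
\]
which proves the claim.

Let $\mathfrak{m}\subset k[G]$ be the ideal of $e$. By the claim, $W$ embeds in $\mathcal{J}=k[G]/\mathfrak{m}^{M+1}$, which has dimension $\binom{M+d}{d}\leq N$. Let $G$ act on $\mathcal{J}$ by conjugation. The quotients $\mathfrak{m}^{i}/\mathfrak{m}^{i+1}$ are the symmetric powers of $\mathfrak{g}^{*}$, so $\hgt(\mathcal{J})\leq 3M\leq B$. For $\gamma\in\Gamma$ and $\psi\in W$ we have
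\[
(\rho(\gamma)\psi)(x)=\psi(x\gamma)=\psi(\gamma^{-1}x\gamma),
\]
so the embedding $W\to\mathcal{J}$ is $\Gamma$-equivariant. By~\eqref{eq:stable} its image is $G$-stable. Let $\rho'$ be the resulting action of $G$ on $W$.
\end{proof}

\subsection{Finding the simple group $[G^{F},G^{F}]$}

\begin{proposition}\label{pr:frob}
There is a Steinberg endomorphism $F$ of $G$ such that $\Gamma\leq G^{F}$ and $[G^{F}:\Gamma]\leq d^{7d}$.
\end{proposition}

\begin{proof}
Take $\rho,\rho'$ from Proposition~\ref{pr:two}. Apply Lemma~\ref{le:twist} to a composition factor $L$ of $\rho$ with $\hgt(L)>B$. By~\eqref{eq:num}, the resulting $\tau$ and $a$ satisfy
\begin{equation}\label{eq:pa}
\hgt(\tau)\leq dN,\qquad p^{a}>(6dM)^{d}.
\end{equation}
Since $\End(L)$ is a subquotient of $\End(W)$, there are subspaces $V_{2}\subseteq V_{1}\subseteq\End(W)$, stable under conjugation by $\rho(G)$, such that the action on $V_{1}/V_{2}$ is $\tau\circ\Fr^{a}$. They are stable under $\rho'(\Gamma)=\rho(\Gamma)$, and hence under $\rho'(G)$ by~\eqref{eq:stable}, as $6M\leq B$. So $\rho'$ induces a representation $\tau'$ on $V_{1}/V_{2}$ with
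\begin{equation}\label{eq:agree}
\hgt(\tau')\leq 6M,\qquad\tau'(\gamma)=\tau(\Fr^{a}(\gamma))\quad\text{for all }\gamma\in\Gamma.
\end{equation}
As $\tau$ is injective and $\Gamma\neq\{e\}$, the representation $\tau'$ is nontrivial, and hence injective too.

By Lemma~\ref{le:bezout}\eqref{b:image}, $\tau(G)$ is cut out by polynomials of degree $\leq(d^{2}N)^{d}$. Their pullbacks by $\tau'$ lie in $k[G]_{B}$ by~\eqref{eq:num}, and they vanish on $\Gamma$ by~\eqref{eq:agree}, so they are zero. Thus $\tau'(G)\subseteq\tau(G)$. Equality holds, since both groups are connected of dimension $d$. We can therefore define an automorphism of the abstract group $G$ by
\[
F=(\tau')^{-1}\circ\tau\circ\Fr^{a},
\]
and it fixes $\Gamma$ pointwise.

We check that $F$ is a morphism. Since $\tau'$ is injective, $k(G)$ is purely inseparable over $(\tau')^{*}k(\tau(G))$. The degree of this extension is less than $p^{a}$, by Lemma~\ref{le:bezout}\eqref{b:image} and~\eqref{eq:pa}. So for each $f\in k[G]$ there is $u\in k(\tau(G))$ with $f^{p^{a}}=u\circ\tau'$. On a dense open set we get $(f\circ F)^{p^{a}}=u\circ\tau\circ\Fr^{a}$, and the right-hand side is a $p^{a}$-th power in $k(G)$. Hence $f\circ F$ is regular on a dense open set. Letting $f$ run over generators of $k[G]$, we see that $F$ is a morphism on a dense open set. Being a homomorphism, it is a morphism everywhere.

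The group $G^{F}$ is cut out by the entries of $\tau'-\tau\circ\Fr^{a}$. We have
\[
\hgt(\tau')\leq 6M<p^{a}\leq\hgt(\tau\circ\Fr^{a})\leq 2\hgt(\rho)\leq 2t,
\]
so these entries lie in $k[G]_{2t}$ and are not all zero. By Lemma~\ref{le:finite}, $G^{F}$ is finite, so $F$ is a Steinberg endomorphism. Finally, Lemma~\ref{le:bezout}\eqref{b:comp} gives $|G^{F}|\leq(2dt)^{d}=2^{d}M|\Gamma|\leq d^{7d}|\Gamma|$.
\end{proof}

\begin{theorem}\label{th:simple}
Let $G$ be a connected almost simple adjoint group of dimension $d$, and let $\Gamma\leq G$ be finite and $(d^{8d})!$-dense. Then
\[
[G^{F},G^{F}]\leq\Gamma\leq G^{F}
\]
for a Steinberg endomorphism $F$. The group $[\Gamma,\Gamma]=[G^{F},G^{F}]$ is a finite simple group of Lie type of characteristic $p$, of index at most $d$ in $\Gamma$.
\end{theorem}

\begin{proof}
The Assumption holds with $B=(d^{8d})!$. Take $F$ from Proposition~\ref{pr:frob}, and put $S=[G^{F},G^{F}]$. Since $|G^{F}|\geq|\Gamma|>B$, Proposition~\ref{pr:lie} shows that $S$ is simple, of index $\leq d$ in $G^{F}$, and of order $|S|>B/d\geq(d^{7d})!$. The subgroup $S\cap\Gamma$ has at most $d^{7d}$ cosets in $S$. The action of $S$ on them cannot be faithful, so it is trivial, and $S\leq\Gamma$. Finally, $S=[S,S]\leq[\Gamma,\Gamma]\leq S$.
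\end{proof}

\section{Proof of the main theorem}\label{se:final}

For a connected closed subgroup $G\leq\GL_{n}(k)$ with unipotent radical $R_{u}(G)$, let
\[
\pi=(\pi_{i})_{i}:G\longrightarrow(G/R_{u}(G))^{\mathrm{ad}}=\prod_{i}G_{i}
\]
be the natural map. Here the $G_{i}$ are almost simple adjoint groups, of dimensions $d_{i}$, and the product may be empty. The quotient $\ker(\pi)/R_{u}(G)$ is the centre of the reductive group $G/R_{u}(G)$, so it lies in a torus. The component group of $\ker(\pi)$ is the centre of a semisimple group of rank $\leq n$, so it has order at most $2^{n}$. Every automorphism of $G$ induces an automorphism of $\prod_{i}G_{i}$, which permutes the factors.

\begin{lemma}\label{le:descent}
Let $\Gamma\leq\GL_{n}(k)$ be finite, let $B\geq 2n^{2}$, and put $C=B^{2n^{2}}$. There is a connected closed subgroup $G\leq\GL_{n}(k)$, normalized by $\Gamma$, such that
\begin{equation}\label{eq:index}
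[\Gamma:\Gamma\cap G]\leq C^{\,n^{2}-\dim(G)}
\end{equation}
and such that $\pi_{i}(\Gamma\cap G)$ is $B$-dense in $G_{i}$ for every $i$.
\end{lemma}

\begin{proof}
Among the connected closed subgroups that are normalized by $\Gamma$ and satisfy~\eqref{eq:index}, which include $\GL_{n}(k)$, choose $G$ of least dimension. Let $H_{i}\leq G_{i}$ be the $B$-envelope of $\pi_{i}(\Gamma\cap G)$, and put $H=\pi^{-1}(\prod_{i}H_{i})\geq\Gamma\cap G$. Conjugation by $\Gamma$ permutes the groups $\pi_{i}(\Gamma\cap G)$, and hence their envelopes, so $\Gamma$ normalizes $H$ and $H^{\mathrm{o}}$. By Lemma~\ref{le:bezout}\eqref{b:comp},
\[
[\Gamma\cap G:\Gamma\cap H^{\mathrm{o}}]\leq[H:H^{\mathrm{o}}]\leq 2^{n}\prod_{i}(d_{i}B)^{d_{i}}\leq 2^{n}(n^{2}B)^{n^{2}}\leq C.
\]
If some $H_{i}\neq G_{i}$, then $H^{\mathrm{o}}$ has smaller dimension than $G$ and satisfies~\eqref{eq:index}, a contradiction.
\end{proof}

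\begin{proof}[Proof of Theorem~\ref{th:main}]
If $n=1$, take $\Gamma_{1}=\Gamma_{2}=\Gamma$ and $\Gamma_{3}=\{e\}$. Assume from now on that $n\geq 2$.

We first reduce to $\overline{K}=k$. Let $A\subseteq\overline{K}$ be the ring generated by the entries of all $\gamma\in\Gamma$, by the inverses of the nonzero entries of all $\gamma-\mathrm{Id}_{n}$, and, if $\mathrm{char}(K)=0$, by $1/|\Gamma|$. As $A$ is finitely generated, its quotient by a maximal ideal is a finite field, of characteristic $p$ say. Reduction embeds $\Gamma$ in $\GL_{n}(\overline{\mathbb{F}_{p}})$. If $\mathrm{char}(K)>0$, then $p=\mathrm{char}(K)$. If $\mathrm{char}(K)=0$, then $p\nmid|\Gamma|$, and the theorem for $\overline{\mathbb{F}_{p}}$ forces $\Gamma_{1}=\Gamma_{2}$ and $\Gamma_{3}=\{e\}$. In either case it suffices to treat $\Gamma\leq\GL_{n}(k)$.

Take $G$ from Lemma~\ref{le:descent} with $B=(n^{16n^{2}})!$, and put $\Delta=\Gamma\cap G$. Since $d_{i}\leq n^{2}$, Theorem~\ref{th:simple} shows that $S_{i}=\pi_{i}([\Delta,\Delta])$ is a finite simple group of Lie type of characteristic $p$, of index at most $d_{i}$ in $\pi_{i}(\Delta)$. Conjugation by $\Gamma$ permutes the $S_{i}$, so the groups
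\[
\Gamma_{1}=\Delta\cap\pi^{-1}\Bigl(\prod_{i}S_{i}\Bigr),\qquad\Gamma_{2}=\Delta\cap\ker(\pi),\qquad\Gamma_{3}=\Delta\cap R_{u}(G)
\]
are normal in $\Gamma$. The group $\Gamma_{3}$ is unipotent and $\Gamma_{2}/\Gamma_{3}$ embeds in a torus, which gives~\eqref{m:d} and~\eqref{m:c}.

Since $\Gamma_{1}\geq[\Delta,\Delta]$, the subgroup $\Gamma_{1}/\Gamma_{2}$ of $\prod_{i}S_{i}$ projects onto every factor. Choose a minimal set $\mathcal{I}$ of indices such that it embeds in $\prod_{i\in\mathcal{I}}S_{i}$ by projection. For each $i\in\mathcal{I}$, its image meets $S_{i}$ in a nontrivial normal subgroup of $S_{i}$, and so contains $S_{i}$. Hence $\Gamma_{1}/\Gamma_{2}\simeq\prod_{i\in\mathcal{I}}S_{i}$, which is~\eqref{m:b}.

Finally, $[\Delta:\Gamma_{1}]\leq\prod_{i}d_{i}\leq C^{\dim(G)}$, so~\eqref{eq:index} gives
\begin{equation}\label{eq:last}
[\Gamma:\Gamma_{1}]\leq C^{n^{2}}=B^{2n^{4}}.
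\end{equation}
As $2n^{4}\log_{n}B\leq 32n^{6}\cdot n^{16n^{2}}\leq n^{19n^{2}}$, we obtain~\eqref{m:a}.
\end{proof}

\begin{remark}\label{re:single}
The second exponential in $J'(n)$ comes only from the factorial in the proof of Theorem~\ref{th:simple}. By the tables of Landazuri and Seitz~\cite{LS74}, which do not depend on CFSG, a simple group of Lie type $S$ with field parameter $q_{0}$ has no nontrivial complex representation of degree less than $q_{0}/3$. Also $|S|\leq q_{0}^{d}$. So if $S$ has a proper subgroup of index $\leq d^{7d}$, then $|S|\leq(3d^{7d})^{d}<d^{7d^{3}-1}$. Theorem~\ref{th:simple} therefore holds for all finite $d^{7d^{3}}$-dense subgroups. We may then take $B=n^{14n^{6}}$ in~\eqref{eq:last}, which gives Theorem~\ref{th:main} with $J'(n)=n^{28n^{10}}$.
\end{remark}

\end{document}
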